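\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title[The excess charge of generalized TFW atoms]{The excess charge of generalized Thomas--Fermi--Weizs\"acker atoms and the Keller--Osserman condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benguria and Siedentop [\textit{J. Math. Phys.} \textbf{66} (2025) 072103] proved that the excess charge $Q(Z)$ of a Thomas--Fermi--Weizs\"acker atom with local energy $\gamma\rho^p/p$ is bounded in the nuclear charge $Z$ if $3/2<p<2$. We find the leading asymptotics of $Q(Z)$ for every $p>1$, which decides the excess charge conjecture for the whole family. First, for a class of convex local energies $j(\rho)$, we show that $Q(Z)$ is bounded if and only if
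\[
\int_1^\infty\frac{\sqrt{j(\rho)}}{\rho^2}\,d\rho<\infty,
\]
and that otherwise it is asymptotic to a constant times the Thomas--Fermi radius. Thus $Q(Z)$ grows like $\log Z$ if $p=2$ and like $Z^{(p-2)/(3p-4)}$ if $p>2$. Next, we characterize the constant through a system on the line. Finally, we treat $1<p<2$. The main tool is a pointwise comparison between the density and the potential which is uniform in $Z$.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about Coulomb systems is how many electrons a nucleus of charge $Z$ can bind. The \textit{excess charge conjecture}, or ionization conjecture, asserts that this number is at most $Z+C$. It was proved in Hartree--Fock theory by Solovej \cite{Sol03} and in Thomas--Fermi--Dirac--Weizs\"acker theory by Frank, Nam, and Van Den Bosch \cite{FNV18}. A proof for the Schr\"odinger Hamiltonian is announced in \cite{OAI26}. The survey \cite{Nam22} gives the history of the problem.

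In this paper we study the conjecture for the generalized Thomas--Fermi--Weizs\"acker (TFW) functional
\begin{equation}\label{energy}
\mathcal E(\psi)=\int_{\R^3}\Big(|\nabla\psi|^2+j(\psi^2)-\frac{Z\psi^2}{|x|}\Big)dx+D(\psi^2),\quad
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\end{equation}
The model case, whose analysis is due to Benguria, Brezis, and Lieb \cite{BBL81}, is
\begin{equation}\label{power}
j(\rho)=\frac\gamma p\,\rho^p,\qquad p>1,\quad\gamma>0.
\end{equation}
With no constraint on the mass, $\mathcal E$ has a unique nonnegative minimizer $\psi$. Its mass is the largest number of electrons that the nucleus binds, see \cite{Lie81}, and the excess charge is
\[
Q(Z)=\int_{\R^3}\psi^2\,dx-Z .
\]

For the classical exponent $p=5/3$, Benguria and Lieb \cite{BL85} proved that $Q(Z)$ is bounded, and Solovej \cite{Sol90} proved that it converges as $Z\to\infty$. Other exponents were recently considered by Benguria and Siedentop \cite{BS25}, who obtained
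\begin{equation}\label{BS}
\sup_{Z>0}Q(Z)<\infty\ \text{ if }\ \tfrac32<p<2,\qquad
Q(Z)=0\ \text{ if }\ p=\tfrac32,\ \gamma\geqslant4\sqrt\pi .
\end{equation}
For the remaining parameters the known upper bounds are linear in $Z$. For instance, $Q(Z)\leqslant0.5211Z$ if $p\geqslant6/5$, see \cite{BS25}. To our knowledge, it was not known in any of these cases whether $Q(Z)$ is bounded.

Our first aim is to find the exact condition on $j$ under which the conjecture holds. We assume that $j\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfies, for some constants $1/2<a\leqslant b$,
\begin{equation}\label{H}\tag{$\mathcal J$}
j(0)=0,\qquad j'(\rho)>0,\qquad a\leqslant\frac{\rho j''(\rho)}{j'(\rho)}\leqslant b\quad\text{for }\rho>0 .
\end{equation}
This covers \eqref{power} for all $p>3/2$. Put $F(s)=j'(s/4\pi)$ and $g=F^{-1}$. The Thomas--Fermi potential $\theta$ is the unique nonnegative solution of
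\begin{equation}\label{TF}
-\Delta\theta+g(\theta)=4\pi Z\delta_0\quad\text{in }\R^3,\qquad\theta(\infty)=0 .
\end{equation}
It exists because $g(1/|x|)$ is locally integrable, see \cite{BB03}. It is radial, and $|x|\theta\to Z$ at the origin. We define the radius $R(Z)$ of the atom by $\theta(R(Z))=1$.

\begin{theorem}\label{thMain}
Assume \eqref{H}. Then $Q(Z)>0$ for all $Z>0$, and $\sup_ZQ(Z)<\infty$ if and only if
\begin{equation}\label{KO}
\int_1^\infty\frac{\sqrt{j(\rho)}}{\rho^2}\,d\rho<\infty .
\end{equation}
If \eqref{KO} fails, then $R(Z)\to\infty$ and
\begin{equation}\label{law}
\lim_{Z\to\infty}\frac{Q(Z)}{R(Z)}=\mu,
\end{equation}
where $\mu=\mu(j)>0$ is the constant of Theorem~\ref{thLine} below.
\end{theorem}

Condition \eqref{KO} is the Keller--Osserman condition \cite{Kel57,Oss57} for \eqref{TF}, whose role for point singularities of scalar equations is known from V\'azquez and V\'eron \cite{VV85}. For example, if $j$ behaves like $\rho^2(\log\rho)^{-s}$ at infinity, then the conjecture holds exactly when $s>2$. For powers we obtain the following.

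\begin{corollary}\label{corPower}
Let $j$ be given by \eqref{power}. As $Z\to\infty$,
\[
Q(Z)\sim\frac12\sqrt{\frac\pi\gamma}\,\log Z\quad\text{if }p=2,\qquad
Q(Z)\sim\mu\,r_*\,Z^{\frac{p-2}{3p-4}}\quad\text{if }p>2,
\]
where $r_*\in(0,\infty)$ is the radius of the support of $\theta$ for $Z=1$.
\end{corollary}

The law \eqref{law} matches the classical picture of a conducting ball, which accepts electrons until its potential $Q/R$ reaches the work function of its surface. Our second result defines this work function by means of the system
\begin{equation}\label{line}
u''=\big(F(u^2)-\vp\big)u,\qquad\vp''=u^2,\qquad u>0\quad\text{in }\R .
\end{equation}

\begin{theorem}\label{thLine}
Assume that \eqref{H} holds and \eqref{KO} fails. There is exactly one $\mu\in\R$ for which \eqref{line} has a solution satisfying
\begin{equation}\label{lineBC}
(u,\vp)\to(0,-\mu)\ \text{ at }+\infty,\qquad
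\vp\to\infty\ \text{ and }\ F(u^2)/\vp\to1\ \text{ at }-\infty .
\end{equation}
This number is positive, and it equals $\pi/\gamma$ if $j(\rho)=\gamma\rho^2/2$.
\end{theorem}

A one-dimensional TFW model of a metal with a prescribed positive background was studied by Blanc and Monneau \cite{BM02}. In \eqref{line} there is no background, so the system is translation invariant and the relevant solutions are unbounded.

The last topic is the range $1<p<2$. Let $q(\gamma)$, $\gamma\geqslant0$, denote the value of $Q(1)$ for $p=3/2$. Thus $q(0)$ is the excess charge of the Hartree model, which is known to be positive \cite{Lie81} and is numerically about $0.21$ \cite{Bau84}.

\begin{theorem}\label{thSmall}
Let $j$ be given by \eqref{power}.
\begin{itemize}
\item[(i)] If $p=3/2$, then $Q(Z)=q(\gamma)Z$, and $q(\gamma)>0$ for $\gamma<4\sqrt\pi$.
\item[(ii)] If $1<p<3/2$, then $Q(Z)/Z\to q(0)>0$ as $Z\to\infty$.
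\item[(iii)] If $3/2<p<2$, then $Q(Z)$ has a finite positive limit as $Z\to\infty$.
\end{itemize}
\end{theorem}

Part (iii) extends the atomic case of Solovej's theorem \cite{Sol90} beyond $p=5/3$. Together with \eqref{BS}, our results give a complete classification.

\begin{corollary}
For \eqref{power}, the excess charge conjecture holds if and only if either $3/2<p<2$, or $p=3/2$ and $\gamma\geqslant4\sqrt\pi$.
\end{corollary}

Let us comment on the proofs. From \cite{BL85} we take a subharmonic function which bounds $Q$ by the density and the potential on one sphere. In \cite{BL85,BS25} it is evaluated at a fixed radius, where the potential is bounded independently of $Z$. No such radius exists when \eqref{KO} fails. We show instead, by local maximum principle arguments, that the Thomas--Fermi relation between density and potential holds pointwise, up to a factor close to one, in the bulk of the atom. This locates the edge of the atom, where the solution converges to a profile of \eqref{line}. We then use the mass as independent variable to reduce \eqref{line} to a scalar equation. The arguments use radial symmetry, and we do not treat molecules.

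Theorems \ref{thMain}, \ref{thLine}, and \ref{thSmall} are proved in Sections 2, 3, and 4. The uniqueness part of Theorem~\ref{thLine} is used at the end of Section 2, and its proof does not depend on Theorem~\ref{thMain}.

\tableofcontents

\section{Excess charge for general local energies: Proof of Theorem~\ref{thMain}}

Up to and including Lemma~\ref{lemPos}, $j$ either satisfies \eqref{H} or is a power \eqref{power} with $p>1$, $\gamma\geqslant0$. We write $r=|x|$.

We first recall the construction of the minimizer, following \cite{BBL81,Lie81}. One minimizes over $0\leqslant\psi\in\dot H^1(\R^3)$ with $\int j(\psi^2)+D(\psi^2)<\infty$. Write $1/r=V_1+V_2$ with $V_2=\min\{1/r,1/\ve\}\in\dot H^1$. Then
\[
\int V_1\psi^2\leqslant C\ve\int|\nabla\psi|^2,\qquad\int V_2\psi^2\leqslant C_\ve D(\psi^2)^{1/2}.
\]
So along a minimizing sequence, $\psi$ and $\psi^2*|x|^{-1}$ are bounded in $\dot H^1$. Under weak convergence the attraction term is continuous and the other terms are lower semicontinuous. Hence a minimizer exists. By strict convexity in $\psi^2$ it is unique, so it is radial and is the weak limit of every minimizing sequence. It is nonzero because $-\Delta-Z/r$ has negative spectrum and $j(\rho)=o(\rho)$ at $0$.

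The functions $u=\sqrt{4\pi}\,\psi$ and $\vp=Z/r-\psi^2*|x|^{-1}$ are classical solutions of
\begin{equation}\label{sys}
\Delta u=\big(F(u^2)-\vp\big)u,\qquad\Delta\vp=u^2\quad\text{in }\R^3\setminus\{0\},
\end{equation}
and $u>0$ by uniqueness for linear ODEs. Being radial elements of $\dot H^1$, both $u$ and $\vp-Z/r$ are $O(r^{-1/2})$ at $0$ and at $\infty$. For $U=ru$ and $\Phi=r\vp$ we have
\begin{equation}\label{UPhi}
U''=\big(F(u^2)-\vp\big)U,\qquad\Phi''=uU .
\end{equation}
By Newton's theorem $\Phi$ decreases from $Z$ to $Z-\int_0^\infty U^2dr=-Q$. Hence $U''\geqslant-Zu$, so $U'$ is bounded above near $0$. As $U(0+)=0$, it follows that $u$ is bounded.

The upper bound in our first lemma is that of Benguria and Lieb \cite{BL85}.

\begin{lemma}\label{lemSand}
The number $Q$ is finite, $U\to0$ at infinity, and for all $r>0$
\begin{equation}\label{sand}
-r\vp(r)\leqslant Q\leqslant r\sqrt{u(r)^2+\vp(r)^2}.
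\end{equation}
\end{lemma}

\begin{proof}
The function $S=\sqrt{U^2+\Phi^2}$ satisfies $SS''\geqslant UU''+\Phi\Phi''=F(u^2)U^2\geqslant0$. Since $S=o(r)$ at infinity, $S$ is nonincreasing. Therefore $|Q|\leqslant S(r)$, while $-\Phi\leqslant Q$ by monotonicity. Finally, $U^2=S^2-\Phi^2$ is integrable and has a limit, which must be zero.
\end{proof}

The next lemma applies to radial solutions of \eqref{sys} with $(U,\Phi)=(ru,r\vp)$, and also to solutions of \eqref{line} with $(U,\Phi)=(u,\vp)$. In both cases \eqref{UPhi} holds.

\begin{lemma}\label{lemPos}
Suppose that $U>0$ and $(U,\Phi)\to(0,-\Lambda)$ at $+\infty$, with $\Lambda\in\R$. If $\limsup_{s\to0}F(s^2)/s<2$, then $\Lambda>0$.
\end{lemma}

\begin{proof}
All inequalities below are meant near $+\infty$. Fix $\kappa\in(0,2)$ with $F(u^2)\leqslant\kappa u$, and suppose that $\Lambda\leqslant0$. It suffices to show that $\vp\geqslant\kappa u$. Indeed, $U$ is then concave and tends to $0$, so $U\leqslant0$, which is absurd.

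The inequality is clear if $\Lambda<0$. If $\Lambda=0$, then $\vp\geqslant0$ by the convexity of $\Phi$. Assume that $\vp\geqslant su$ for some $s\in[0,\kappa)$, and put $t=1/(\kappa-s)$. Then
\[
(tU-\Phi)''\leqslant\big(t(\kappa-s)-1\big)uU=0,
\]
and $tU-\Phi\to0$. Hence $\vp\geqslant tu$. Since $t-s=t+t^{-1}-\kappa\geqslant2-\kappa$, finitely many such steps give $\vp\geqslant\kappa u$.
\end{proof}

For the rest of this section we assume \eqref{H}, and $c,C$ denote positive constants depending only on $j$. Set
\[
G(t)=\int_0^tg,\qquad h(t)=\sqrt{t/g(t)}.
\]
For $\lambda\geqslant1$, assumption \eqref{H} gives
\begin{equation}\label{scal}
\lambda^a\leqslant\frac{F(\lambda s)}{F(s)}\leqslant\lambda^b,\qquad
\frac{g(\lambda t)}{g(t)}\leqslant\lambda^{1/a}\leqslant\lambda^2,\qquad
\frac{tg(t)}3\leqslant G(t)\leqslant tg(t).
\end{equation}
Since $a>1/2$, the quotient $F(s^2)/s$ increases from $0$ to $\infty$, and $\sqrt t\,h(t)\to\infty$ as $t\to\infty$. The substitution $t=j'(\rho)$ shows that \eqref{KO} is equivalent to $\int_1^\infty G^{-1/2}dt<\infty$.

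We begin with a rough comparison. For powers $3/2<p<2$, bounds of this kind are in \cite{BL85,BS25}.

\begin{lemma}\label{lemRough}
We have $\vp\geqslant-C$ and $u^2\leqslant Cg(1+\vp_+)$.
\end{lemma}

\begin{proof}
The function $w=u-\vp$ tends to $-\infty$ at the origin and to $0$ at infinity. At a positive maximum,
\[
0\geqslant\Delta w=u\big(F(u^2)-2u+w\big).
\]
Thus $w\leqslant\sup_{s\geqslant0}(2s-F(s^2))<\infty$, and $\vp\geqslant-C$.

Next, let $H(s)=\frac12\int_0^sF(t^2)t^{-1}dt$. This function is convex, and \eqref{scal} gives $F(s^2)/(4b)\leqslant H(s)\leqslant F(s^2)/2$. Now put $w=H(u)-\vp$, which has the same limits as before. At a positive maximum,
\[
0\geqslant\Delta w\geqslant\tfrac12F(u^2)\big(F(u^2)-H(u)+w\big)-u^2\geqslant\tfrac14F(u^2)^2-u^2 .
\]
So $u\leqslant C$ at that point, and hence $w\leqslant C$ everywhere. This gives $F(u^2)\leqslant C(1+\vp_+)$, and we conclude by \eqref{scal}.
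\end{proof}

Let $v$ stand for either $\vp$ or $\theta$. Then $rv$ is convex and nonincreasing, it tends to $Z$ at the origin, and
\begin{equation}\label{class}
-C\leqslant v\leqslant Z/r,\qquad0\leqslant\Delta v\leqslant Cg(1+v_+).
\end{equation}
In particular $v_+$ is nonincreasing, and for each $t>0$ there is exactly one radius $r_t=r_t(v)$ at which $v=t$. Note that $R(Z)=r_1(\theta)$.

\begin{lemma}\label{lemRad}
There is $\delta_*>0$, depending only on $j$, such that the following holds for $t\geqslant1$ and $r=r_t(v)$.
\begin{itemize}
\item[(i)] $|v'(r)|\leqslant Ct\big(r^{-1}+h(t)^{-1}\big)$.
\item[(ii)] If $r\leqslant\delta h(t)$ with $\delta\leqslant\delta_*$, then $Z\leqslant(1+C\sqrt\delta+C/t)\,rt$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $V(\tau)=\tau v(\tau)$ and let $s>0$. By \eqref{class} we have $V''\leqslant C(r+s)g(t)$ on $[r,r+s]$, and $V(r+s)\geqslant-C(r+s)$. Taylor's formula yields
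\begin{equation}\label{taylor}
|V'(r)|\leqslant\frac{rt+C(r+s)}s+Cs(r+s)g(t).
\end{equation}
The choice $s=\min\{r,h(t)\}$ gives $|V'(r)|\leqslant Crt/s$. Since $v'=(V'-v)/r$, this proves (i).

For (ii), let $\delta\leqslant1$, so that $r^2g(t)\leqslant\delta^2t$, and take $s=r/\sqrt\delta$ in \eqref{taylor}. We get
\[
V(r)+r|V'(r)|\leqslant(1+C\sqrt\delta+C/t)\,rt\leqslant Krt,
\]
where $K\geqslant1$ depends only on $j$. As long as $V\leqslant2Krt$ on $[r',r]$, we have on this interval
\[
V''(\tau)\leqslant C\tau g(3Krt/\tau)\leqslant CK^2r^2g(t)/\tau,
\]
and therefore
\[
V(r')\leqslant V(r)+r|V'(r)|+\int_{r'}^r\tau V''d\tau\leqslant(1+C\sqrt\delta+C/t+CK^2\delta^2)\,rt .
\]
For small $\delta$ the right hand side is less than $2Krt$. By continuity the estimate holds for all $r'\in(0,r)$, and we let $r'\to0$.
\end{proof}

Fix $T>1$. If $Z$ is large enough, depending on $T$, then (ii) excludes $r_t\leqslant\delta_*h(t)$ for $t\in[1,T]$, and (i) becomes $|v'(r_t)|\leqslant C\sqrt{G(t)}$. Thus, for such $Z$,
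\begin{equation}\label{lower}
r_t\geqslant\delta_*h(t),\qquad r_t-r_T\geqslant c\int_t^T\frac{d\tau}{\sqrt{G(\tau)}}\qquad\text{for }1\leqslant t\leqslant T,
\end{equation}
where $c$ does not depend on $T$.

We come to the main pointwise estimate. Its upper half is obtained by localizing the maximum principle with a cut-off, as in Cheng, Huang, and Li \cite{CHL16} and Ng\^o, Nguyen, and Phan \cite{NNP18}. Its lower half is a pointwise version of the eigenfunction argument in \cite{BL85,BS25}. The averaged version used there requires $F$ to be concave.

\begin{lemma}\label{lemKey}
If $0<\ell<|x|$ and $B=B_\ell(x)$, then
\begin{equation}\label{local}
\inf_B\vp-\frac{\pi^2}{\ell^2}\leqslant F\big(u(x)^2\big)\leqslant\sup_B\vp_++\frac{44}{\ell^2}.
\end{equation}
Moreover, for each $\ve>0$ there is $L=L(\ve,j)\geqslant2$ such that
\begin{equation}\label{key}
\Big|\frac{F(u^2)}\vp-1\Big|+\Big|\frac{\Delta\vp}{g(\vp)}-1\Big|\leqslant\ve\qquad\text{wherever }\ \min\{1,r^2\}\,\vp\geqslant L .
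\end{equation}
\end{lemma}

\begin{proof}
Let $e$ be the first Dirichlet eigenfunction of $B$, with $\max e=e(x)=1$. Let $s$ be the largest number such that $se\leqslant u$. At a contact point $y\in B$ we have $\Delta u\geqslant-\pi^2\ell^{-2}u$ and $u(y)\leqslant s\leqslant u(x)$. By \eqref{sys} this gives the first inequality in \eqref{local}.

Let $\chi(y)=(1-|y-x|^2/\ell^2)^2$, and let $y\in B$ be a maximum point of $\chi u$. There $\nabla u/u=-\nabla\chi/\chi$, so
\[
\chi\big(F(u^2)-\vp\big)=\chi\frac{\Delta u}u\leqslant\frac{2|\nabla\chi|^2}\chi-\Delta\chi\leqslant\frac{44}{\ell^2}.
\]
Since $2a>1$, we have $F(\chi^2u^2)\leqslant\chi F(u^2)$. As $u(x)\leqslant(\chi u)(y)$, the second inequality follows.

For \eqref{key}, put $t=\vp(x)$ and $\ell=A/\sqrt t$, with $A$ fixed. If $L\geqslant4A^2$, then $\ell\leqslant r/2$. At points of $B$ where $t/2\leqslant\vp\leqslant2t$, Lemma~\ref{lemRad}(i) gives
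\[
\frac{\ell|\nabla\vp|}t\leqslant CA\Big(\frac1{\sqrt L}+\frac1{\sqrt t\,h(t)}\Big).
\]
The right hand side tends to $0$ as $L\to\infty$, uniformly in $t\geqslant L$. By continuity, $\vp=(1+o(1))t$ in all of $B$. Now \eqref{local} gives $|F(u(x)^2)/t-1|\leqslant44A^{-2}+o(1)$. We choose first $A$ and then $L$ large. The second term in \eqref{key} is controlled by the first, because of \eqref{scal} and $\Delta\vp=g(F(u^2))$.
\end{proof}

Taking $\ell=5$ in \eqref{local}, we see that for both $v=\vp$ and $v=\theta$,
\begin{equation}\label{nondeg}
\Delta v\geqslant g(1/2)\qquad\text{for }5<r\leqslant r_1(v)-5 .
\end{equation}
We can now locate the edge of the atom.

\begin{lemma}\label{lemEdge}
If \eqref{KO} fails, then $R(Z)\to\infty$ and $r_1(\vp)/R(Z)\to1$ as $Z\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{lower}, $r_t(v)\to\infty$ for each fixed $t\geqslant1$. In particular $v(1)\to\infty$. For large $Z$, \eqref{nondeg} and $v'\leqslant0$ give $v''\geqslant g(1/2)$ on $[r_t,r_1-5]$. Hence
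\begin{equation}\label{width}
0\leqslant r_1(v)-r_t(v)\leqslant5+\sqrt{2t/g(1/2)} .
\end{equation}

Let $(v_1,v_2)$ be $(\vp,\theta)$ or $(\theta,\vp)$, and fix $\lambda>1$. Choose $\ve>0$ with $1-\ve>\lambda^{-2}(1+\ve)$, and take $L$ from Lemma~\ref{lemKey}. We claim that, for some $T>0$ independent of $Z$ and all large $Z$,
\begin{equation}\label{claim}
w(x):=v_1(x)-v_2(x/\lambda)-T\leqslant0 .
\end{equation}
The function $w$ tends to $-\infty$ at the origin and to $-T$ at infinity. If the claim fails, $w$ has a positive maximum at some radius $r$. With $s=r/\lambda$ and $t=v_2(s)$, we then have
\[
v_1(r)>\max\{t,T-C\},\qquad\Delta v_1(r)\leqslant\lambda^{-2}(\Delta v_2)(s).
\]
There are three cases.

\medskip\noindent\textbf{Case 1}. \textit{$\min\{1,s^2\}\,t\geqslant L$}. Then also $\min\{1,r^2\}v_1(r)\geqslant L$. From \eqref{key} and \eqref{TF} we get $(1-\ve)g(t)\leqslant\lambda^{-2}(1+\ve)g(t)$, contrary to the choice of $\ve$.

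\medskip\noindent\textbf{Case 2}. \textit{$s\geqslant1$ and $t<L$}. If $T-C\geqslant L$, then \eqref{key} and \eqref{class} give $(1-\ve)g(T-C)\leqslant Cg(1+L)$. We fix $T$ so large that this is false.

\medskip\noindent\textbf{Case 3}. \textit{$s<1$ and $s^2t<L$}. As $Z\to\infty$ we have $t\geqslant v_2(1)\to\infty$ and $s/h(t)\leqslant\sqrt L/(\sqrt t\,h(t))\to0$. Lemma~\ref{lemRad}(ii) gives $Z\leqslant(1+o(1))st$. This contradicts $Z\geqslant rv_1(r)>\lambda st$.

\medskip
Thus \eqref{claim} holds, and so $r_{T+1}(v_1)\leqslant\lambda r_1(v_2)$. By \eqref{width}, $\limsup r_1(v_1)/r_1(v_2)\leqslant\lambda$. Letting $\lambda\to1$ for both choices of $(v_1,v_2)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain} completed]
Lemmas \ref{lemSand} and \ref{lemPos} give $Q>0$.

Suppose first that \eqref{KO} holds. Take $L$ from Lemma~\ref{lemKey} with $\ve=1/2$, and let $t\geqslant L$. For $\sqrt{L/t}\leqslant r\leqslant r_t$ we have $\vp'<0$ and $\vp''\geqslant\Delta\vp\geqslant g(\vp)/2$. So $\vp'^2-G(\vp)$ is nonincreasing there, whence $\vp'^2\geqslant G(\vp)-G(t)$. It follows that
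\begin{equation}\label{upper}
r_t(\vp)\leqslant\sqrt{L/t}+\int_t^\infty\frac{d\tau}{\sqrt{G(\tau)-G(t)}}<\infty .
\end{equation}
Thus $r_L(\vp)\leqslant C$. Evaluating \eqref{sand} at this radius and using Lemma~\ref{lemRough}, we obtain $Q\leqslant C$.

Suppose now that \eqref{KO} fails. Write $r_1=r_1(\vp)$ and consider the translates $(u,\vp)(r_1+x)$, where $x$ is now a real variable. Given $X>0$, \eqref{lower} provides $T$ such that $r_1-r_T>X$ for large $Z$. By Lemma~\ref{lemRough} the translates are then uniformly bounded on $[-X,\infty)$. Since $r_1\to\infty$, every sequence $Z\to\infty$ has a subsequence along which they converge in $C^2_{\rm loc}(\R)$ to a solution $(\bar u,\bar\vp)$ of the two equations in \eqref{line}.

By \eqref{nondeg}, $\bar u\geqslant0$ is not identically zero, so $\bar u>0$. The function $\bar\vp$ is strictly convex and bounded on $[0,\infty)$. Hence it decreases from $+\infty$ to a finite limit, and $\int_0^\infty\bar u^2<\infty$. Since $\bar u$ and $\bar u''$ are bounded on $[0,\infty)$, we get $\bar u\to0$ at $+\infty$. By \eqref{key}, $F(\bar u^2)/\bar\vp\to1$ at $-\infty$. So \eqref{lineBC} holds for some $\mu$. By the uniqueness part of Theorem~\ref{thLine}, $\mu$ does not depend on the subsequence, and $\mu>0$ by Lemma~\ref{lemPos}.

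We evaluate \eqref{sand} at $r_1+x$ and divide by $r_1$. Along the subsequence,
\[
-\bar\vp(x)\leqslant\liminf\frac Q{r_1}\leqslant\limsup\frac Q{r_1}\leqslant\sqrt{\bar u(x)^2+\bar\vp(x)^2}.
\]
Both outer terms tend to $\mu$ as $x\to+\infty$. Hence $Q/r_1\to\mu$, and Lemma~\ref{lemEdge} gives \eqref{law}. In particular, $Q$ is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPower}]
Condition \eqref{KO} fails for $p\geqslant2$. If $p=2$, then $\theta=Ze^{-\kappa r}/r$ with $\kappa=\sqrt{4\pi/\gamma}$. So $R(Z)\sim\kappa^{-1}\log Z$, while $\mu=\pi/\gamma$.

If $p>2$, let $\theta_1$ solve \eqref{TF} with $Z=1$. By scaling, $\theta(x)=Z\ell^{-1}\theta_1(x/\ell)$ with $\ell=Z^{(p-2)/(3p-4)}$. From $\theta_1''\geqslant g(\theta_1)$ and $\theta_1'\leqslant0$ we get $\theta_1'^2\geqslant2G(\theta_1)$. Since $\int_0^1G^{-1/2}dt<\infty$, the support of $\theta_1$ has a finite radius $r_*$. As $Z/\ell\to\infty$, we conclude that $R(Z)/\ell\to r_*$.
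\end{proof}

\section{Work function for the system (\ref{line}): Proof of Theorem~\ref{thLine}}

A solution of \eqref{line}--\eqref{lineBC} was constructed in Section 2, and every solution has $\mu>0$ by Lemma~\ref{lemPos}. For $j(\rho)=\gamma\rho^2/2$ and $\kappa^2=4\pi/\gamma$, the pair
\[
u=e^{-\kappa x/2},\qquad\vp=\kappa^{-2}e^{-\kappa x}-\kappa^2/4
\]
is a solution with $\mu=\pi/\gamma$. It remains to prove that $\mu$ is unique. We need the following local form of the convexity of $\mathcal E$ in $\psi^2$, which underlies the known uniqueness theorems for TFW equations, see \cite{BBL81,CLL98}.

\begin{lemma}\label{lemId}
Let $(u_i,\vp_i)$, $i=1,2$, solve the equations \eqref{sys} in an open subset of $\R^n$, with $u_i>0$. Put $\eta=\vp_1-\vp_2$, $y_i=u_i^2$, $k_i=\nabla u_i/u_i$, and
\[
M=\eta\nabla\eta+(y_1-y_2)(k_1-k_2).
\]
Then
\[
\operatorname{div}M=|\nabla\eta|^2+(y_1+y_2)|k_1-k_2|^2+(y_1-y_2)\big(F(y_1)-F(y_2)\big)\geqslant0 .
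\]
\end{lemma}

\begin{proof}
Use $\Delta\eta=y_1-y_2$, $\nabla y_i=2y_ik_i$, and $\operatorname{div}k_i=F(y_i)-\vp_i-|k_i|^2$. The terms $\pm\eta(y_1-y_2)$ cancel, and
\[
2(y_1k_1-y_2k_2)-(y_1-y_2)(k_1+k_2)=(y_1+y_2)(k_1-k_2).\qedhere
\]
\end{proof}

We next reduce \eqref{line} to a scalar equation. Let $(u,\vp)$ satisfy \eqref{line}--\eqref{lineBC} and set $k=u'/u$. Near $+\infty$ the function $u$ is convex and tends to $0$, so $k<0$ and $k'=\mu-k^2+o(1)$. This forces $k\to-\sqrt\mu$, since otherwise $k$ would either become positive or blow up in finite time. Differentiation shows that the left hand side of
\begin{equation}\label{first}
u'^2+\vp u^2-\int_0^{u^2}F-\frac12\vp'^2=0
\end{equation}
is constant, and its value is found by letting $x\to+\infty$.

The mass $m=-\vp'(x)=\int_x^\infty u^2$ maps $\R$ diffeomorphically onto $(0,\infty)$. We regard $y=u^2$ as a function of $m$ and denote $d/dm$ by a dot. Then $\dot y=-2k$ and $y\ddot y=2k'=2(F(y)-\vp-k^2)$. By \eqref{first},
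\begin{equation}\label{scalar}
\ddot y=\Psi(y,m):=\frac{2\Pi(y)-m^2}{y^2},\qquad y(0+)=0,\quad\dot y(0+)=2\sqrt\mu,
\end{equation}
where $\Pi(y)=yF(y)-\int_0^yF=G(F(y))$. As $m\to\infty$, \eqref{lineBC} and \eqref{scal} give $d(m^2/2)/d\vp=y\sim g(\vp)$. Hence
\begin{equation}\label{slow}
m^2\sim2G(\vp)\sim2\Pi(y).
\end{equation}
Since $yF(y)/3\leqslant\Pi(y)\leqslant yF(y)$ and $a>1/2$, it follows that
\begin{equation}\label{growth}
y=O\big(m^{2/(1+a)}\big)=o\big(m^{4/3}\big).
\end{equation}

Suppose now that there are two solutions with $\mu_1>\mu_2$, and put $d(m)=y_1(m)-y_2(m)$. Given $m>0$, translate the solutions so that $\vp_1'(0)=\vp_2'(0)=-m$. The function $M$ of Lemma~\ref{lemId} is nondecreasing and tends to $0$ at $+\infty$. It is strictly increasing for large $x$, because $k_1-k_2$ has a nonzero limit. Therefore
\[
0>M(0)=-\tfrac12\,d(m)\,\dot d(m).
\]
By \eqref{scalar}, $d>0$ near $0$. So $d>0$ and $\dot d>0$ on $(0,\infty)$.

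Since $\Pi$ is increasing, \eqref{slow} and \eqref{growth} hold uniformly for $y$ between $y_2(m)$ and $y_1(m)$. For such $y$ and large $m$,
\[
\partial_y\Psi=\frac{2F'(y)}y-\frac{2(2\Pi(y)-m^2)}{y^3}\geqslant\frac{aF(y)}{y^2}\geqslant\frac{cm^2}{y^3}\geqslant\frac2{m^2}.
\]
Thus $\ddot d\geqslant2d/m^2$ for large $m$. This means that the positive function $m^{-2}(m\dot d+d)$ is eventually nondecreasing. Integrating, we find $\liminf_{m\to\infty}d/m^2>0$, which contradicts \eqref{growth}. Theorem~\ref{thLine} follows.

\section{Excess charge for exponents below two: Proof of Theorem~\ref{thSmall}}

Write $Q(Z,\gamma)$ to show the dependence on $\gamma$. The substitution $\psi(x)=Z^2\widetilde\psi(Zx)$ gives
\begin{equation}\label{scaling}
Q(Z,\gamma)=Z\,Q\big(1,\gamma Z^{4p-6}\big).
\end{equation}

\medskip\noindent\textbf{Case 1}. \textit{$p=3/2$}. By \eqref{scaling}, $Q=q(\gamma)Z$. Here $F(s^2)/s=\gamma/\sqrt{4\pi}$, so Lemmas \ref{lemSand} and \ref{lemPos} give $q(\gamma)>0$ for $0\leqslant\gamma<4\sqrt\pi$.

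\medskip\noindent\textbf{Case 2}. \textit{$1<p<3/2$}. By \eqref{scaling} we must show that $Q(1,\gamma)\to q(0)$ as $\gamma\to0$. Let $\psi_\gamma$ be the minimizer for $Z=1$. By Lemma~\ref{lemSand}, $\psi_0\in L^2\cap L^6\subset L^{2p}$. Using $\psi_0$ as a competitor, we see that the $\psi_\gamma$ form a minimizing family for the Hartree functional. Hence $u_\gamma\rightharpoonup u_0$ and $\vp_\gamma-\vp_0\rightharpoonup0$ in $\dot H^1$. For radial functions this implies convergence at each $r>0$. Now \eqref{sand} yields
\[
-r\vp_0(r)\leqslant\liminf_{\gamma\to0}Q(1,\gamma)\leqslant\limsup_{\gamma\to0}Q(1,\gamma)\leqslant r\sqrt{u_0(r)^2+\vp_0(r)^2}.
\]
Since $q(0)>0$, both outer terms tend to $q(0)$ as $r\to\infty$.

\medskip\noindent\textbf{Case 3}. \textit{$3/2<p<2$}. Set $\sigma=2(p-1)/(2-p)>2$, so that $h(t)$ is a multiple of $t^{-1/\sigma}$. By \eqref{upper}, $r_t(\vp)\leqslant Ct^{-1/\sigma}$ for $t\geqslant L$. With Lemma~\ref{lemRough}, this bounds $(u,\vp)$ locally on $(0,\infty)$, uniformly in $Z$. So every sequence $Z\to\infty$ has a subsequence along which $Q\to Q_\infty$ and the solutions converge to a radial solution of \eqref{sys}, which we again call $(u,\vp)$. From \eqref{lower}, \eqref{upper}, and \eqref{key},
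\begin{equation}\label{sing}
c\leqslant r^\sigma\vp\leqslant C\ \text{ for small }r,\qquad u^2/g(\vp)\to1\ \text{ as }r\to0 .
\end{equation}
In particular $u>0$.

In the limit, $S=\sqrt{U^2+\Phi^2}$ is still nonincreasing, so the convex function $\Phi$ is bounded on $[1,\infty)$. Hence $\int_1^\infty U^2=\int_1^\infty r\Phi''<\infty$, and $U\to0$ as in Lemma~\ref{lemSand}. Lemma~\ref{lemPos} and the limit of \eqref{sand} now give $Q_\infty=-\Phi(\infty)>0$. It remains to prove that any two such limits coincide.

Put $t=-\log r$, $z=r^\sigma\vp$, $\zeta=r^{1+\sigma/2}u$, and $\beta=2\sigma-1$. The system \eqref{sys} becomes
\begin{equation}\label{EF}
\left\{
\begin{aligned}
z_{tt}+\beta z_t+\sigma(\sigma-1)z&=\zeta^2,\\
e^{-(\sigma-2)t}\mathcal L\zeta&=\big(F(\zeta^2)-z\big)\zeta,
\end{aligned}
\right.
\end{equation}
where $\mathcal L=\partial_t^2+(\sigma+1)\partial_t+\sigma(\sigma+2)/4$. Define $z_*,\zeta_*>0$ by $\zeta_*^2=g(z_*)=\sigma(\sigma-1)z_*$. By \eqref{sing}, translates of $z$ along which $\limsup_{t\to\infty}z$ is attained subconverge to a positive solution of
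\[
z_{tt}+\beta z_t=g(z)-\sigma(\sigma-1)z
\]
with a maximum at $0$. Since $g(z)/z$ is increasing, $\limsup z\leqslant z_*$. In the same way $\liminf z\geqslant z_*$. Thus $(z,\zeta)\to(z_*,\zeta_*)$ as $t\to\infty$.

For two limits, the differences $\xi=z_1-z_2$ and $\omega=\zeta_1-\zeta_2$ therefore satisfy
\begin{equation}\label{lin}
\left\{
\begin{aligned}
\xi_{tt}+\beta\xi_t+\sigma(\sigma-1)\xi&=(2\zeta_*+o(1))\,\omega,\\
e^{-(\sigma-2)t}\mathcal L\omega&=\big(2(p-1)z_*+o(1)\big)\omega-(\zeta_*+o(1))\,\xi,
\end{aligned}
\right.
\end{equation}
and $N=|\xi|+|\omega|\to0$. We claim that $N=O(e^{-\beta t})$.

If not, let $t_n$ maximize $N(t)\min\{e^{\beta t},n\}$ over $t\geqslant0$. Then $t_n\to\infty$, and the functions $(\xi_n,\omega_n)=(\xi,\omega)(t_n+\cdot)/N(t_n)$ satisfy
\[
|\xi_n|+|\omega_n|\leqslant\max\{1,e^{-\beta t}\}\quad\text{for }t\geqslant-t_n,
\]
with equality at $t=0$. Along a subsequence, $\xi_n\to\bar\xi$ in $C^1_{\rm loc}$ and $\omega_n\rightharpoonup\bar\omega$ in $L^2_{\rm loc}$. Passing to the limit in \eqref{lin} in the sense of distributions, we find $2(p-1)z_*\bar\omega=\zeta_*\bar\xi$ and
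\[
\bar\xi_{tt}+\beta\bar\xi_t-2(\sigma-1)\bar\xi=0 .
\]
One characteristic root of this equation is positive and the other is less than $-\beta$. The growth bound thus forces $\bar\xi=0$, and so $|\omega_n(0)|\to1$. Now put $\ve_n=e^{-(\sigma-2)t_n/2}$. By the second equation in \eqref{lin}, the functions $s\mapsto\omega_n(\ve_ns)$ subconverge in $C^1_{\rm loc}(\R)$ to a bounded solution of $W''=2(p-1)z_*W$ with $|W(0)|=1$. No such solution exists, which proves the claim.

By the first equation in \eqref{lin}, we also have $\xi_t=O(e^{-\beta t})$. In the notation of Lemma~\ref{lemId}, as $r\to0$,
\[
\eta=O(r^{\sigma-1}),\quad\eta'=O(r^{\sigma-2}),\quad y_1-y_2=O(r^{\sigma-3}),\quad k_i=O(r^{-\sigma/2}).
\]
The last bound is the interior gradient estimate on balls of radius $r^{\sigma/2}$, where $|\Delta u_i|\leqslant Cr^{-\sigma}u_i$ and \eqref{sing} holds. Since $\sigma>2$, we obtain $r^2|M|\to0$ as $r\to0$.

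As $r\to\infty$, we have $\eta\to0$ and $r^2y_i\to0$. Moreover $r^2\vp_i'=r\Phi_i'-\Phi_i$ is bounded, and so is $k_i$, by Harnack's inequality and the gradient estimate. Thus $r^2|M|\to0$ at infinity as well. Integrating the identity of Lemma~\ref{lemId} over $\R^3\setminus\{0\}$ gives $\nabla\eta=0$. Hence $\vp_1=\vp_2$, and $Q_\infty$ does not depend on the subsequence. This completes the proof.

\end{document}
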